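# Classification of renormalisation procedures for regularity structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bruned, Hairer and Zambotti asked which linear maps on a regularity structure of decorated trees act continuously on its admissible models, and they constructed a finite-dimensional group of such maps. We answer their question under mild assumptions on the degrees and the kernels. We first solve Hairer's triangularity condition explicitly: its solutions are freely parametrised by one tensor for each product of non-positive degree. We then prove a necessary and sufficient condition for a linear map to be a renormalisation procedure. For the generalised KPZ, parabolic Anderson and $\Phi^4$ equations, the procedures that are valid for every choice of Green's function are exactly the triangular maps. For other equations there can be additional procedures, caused by identities satisfied by the heat kernel.

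## 1 Introduction

The Itô and Stratonovich integrals of a Brownian motion against itself differ by a multiple of time. In the language of rough paths [Lyo98, Gub10], one path has several lifts, and they are related by linear substitutions among iterated integrals. Such substitutions were studied systematically in [BCFP19].

For singular stochastic PDEs they are indispensable. In Hairer's theory [Hai14], iterated integrals are indexed by decorated trees spanning a space $\mathcal T$. A lift of the noise is a linear map $\boldsymbol\Pi$ from $\mathcal T$ to functions, which after recentering yields a *model*. The lift of a mollified noise usually diverges when the mollification is removed, so one replaces it by $\boldsymbol\Pi M$ for some linear map $M\colon\mathcal T\to\mathcal T$. This is useful only if $\boldsymbol\Pi M$ is again a model, depending continuously on the original one. Bruned, Hairer and Zambotti [BHZ19, Sec. 6.3] ask which maps have this property, and call them *admissible renormalisation procedures*.

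The answers known so far are sufficient conditions. Hairer [Hai14, Sec. 8.3] associates to $M$, by a nonlinear recursion, a map $\Delta^M$, and shows that it suffices for $\Delta^M$ to be triangular; see also [HQ18, App. B]. This condition has to be checked for each candidate $M$. The main theorem of [BHZ19], Theorem 6.16 there, provides an explicit finite-dimensional group of procedures. It contains the BPHZ renormalisation, which is studied further in [CH16, BCCH21]. Bruned [Bru18] obtained a larger class from *preparation maps*, and Bailleul and Bruned [BB26] allowed these to depend on the point in space-time. The space of models itself has been parametrised in [TZ20, BH21], and the action of preparation maps in such coordinates is computed in [BB21].

Two questions remain: what are all the solutions of the triangularity condition, and is this condition necessary? Its necessity is suggested informally in [Hai15, Sec. 7], but we know of no proof. We address both questions.

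### 1.1 Overview of results

Call a tree *irreducible* if it is not $\mathbf 1$ and is not obtained from a smaller tree by integration or by multiplication with a monomial. To each irreducible tree $\tau$ of non-positive degree, attach an arbitrary finite sum
$$c(\tau)=\sum_\sigma\sigma\otimes c_{\tau\sigma}.$$
Here $c_{\tau\sigma}$ belongs to the Hopf algebra of the structure group, and $\sigma$ runs over the trees with $|\sigma|\ge|\tau|$ all of whose factors at the root have non-positive degree.

Theorem 3.3 shows that there is exactly one triangular map with these parameters, and that every triangular map arises in this way. On a multiplicative lift with recentering characters $f_x$, it acts by
$$(\Pi^M_x\tau)(x)=\sum_\sigma f_x(c_{\tau\sigma})\,(\Pi_x\sigma)(x).$$
The maps of [BHZ19, Thm 6.16] are among those with constant $c_{\tau\sigma}$ and $|\sigma|=|\tau|$. A general choice of parameters may produce trees outside $\mathcal T$. Proposition 3.6 shows that, for invertible maps, staying within a given rule is a linear condition in suitable coordinates.

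Our main result, Theorem 5.4, characterises the admissible renormalisation procedures for fixed kernels, including the convolution kernels of [BHZ19]. Continuity turns out to be equivalent to a pointwise form of triangularity, taken modulo an explicit finite-dimensional space $\mathcal N$. This space records the combinations of integrations and multiplications by coordinates that act as smoothing operators.

A Green's function is canonical only up to a smooth kernel, which depends on truncations and boundary conditions. If $\mathcal N=0$, Theorem 5.5 shows that the following are equivalent:

- $M$ is a procedure for one generic choice of the smooth part;
- $M$ is a procedure for every choice of the smooth part;
- $M$ is triangular.

Section 5.3 verifies $\mathcal N=0$ for the standard equations and exhibits an infinite-dimensional family of procedures. It also shows that triangularity is not necessary in general.

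The converse statements have two limitations. They require Assumptions 1 and 2 below. Moreover, pure convolution kernels are not generic. For them the criterion is exact, but it has to be tested on a set of "jets" whose polynomial relations we do not list.

## 2 Decorated trees and recentering

### 2.1 Decorated trees

Fix $d\geq1$ and a scaling $\mathfrak s\in\{1,2,\dots\}^d$. For $k\in\mathbb N^d$ and $x\in\mathbb R^d$, put $|k|=\sum_i\mathfrak s_ik_i$ and $\|x\|=\sum_i|x_i|^{1/\mathfrak s_i}$. Fix a finite set of kernel types $\mathfrak t$ with degrees $|\mathfrak t|>0$. Fix also a countable set of *labels* $\zeta$. One label, written $\mathbf 1$, has degree zero, and all the others have negative degree.

Trees and their degrees are defined recursively by
$$\tau=\zeta X^n\prod_{i=1}^m\mathcal I^{\mathfrak t_i}_{k_i}(\tau_i),\qquad |\tau|=|\zeta|+|n|+\sum_{i=1}^m\big(|\tau_i|+|\mathfrak t_i|-|k_i|\big),\tag{2.1}$$
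where the product is commutative and $m\ge0$. We usually omit the types. Trees of the form $\mathcal I_k\sigma$ are *planted*. The tree (2.1) is *irreducible* if $n=0$ and it is neither $\mathbf 1$ nor planted.

Let $\mathcal U$ be the span of all trees. It is the free module, with the labels as basis, over the polynomial algebra generated by the $X_i$ and the planted trees. For a graded space $V$, we write $V^{\ge\alpha}$ for the sum of its components of degree at least $\alpha$.

We well-order the trees by a relation $\prec$ that compares first the number of edges and then the sum of $|n|$ over all nodes. Ties are broken arbitrarily. All inductions over trees refer to this order.

### 2.2 The structure group

Let $\mathcal U_+$ be the polynomial algebra generated by the $X_i$ and by symbols $\mathcal J_k\tau$ of degree $|\mathcal I_k\tau|>0$. We set $\mathcal J_k\tau=0$ if $|\mathcal I_k\tau|\le0$, and extend $\mathcal I_k$ and $\mathcal J_k$ linearly. The multiplicative map $\Delta\colon\mathcal U\to\mathcal U\otimes\mathcal U_+$ is defined by
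$$\Delta\zeta=\zeta\otimes\mathbf 1,\qquad\Delta X_i=X_i\otimes\mathbf 1+\mathbf 1\otimes X_i,\qquad\Delta\mathcal I_k\tau=(\mathcal I_k\otimes\mathrm{id})\Delta\tau+\sum_\ell\frac{X^\ell}{\ell!}\otimes\mathcal J_{k+\ell}\tau.$$
It makes $\mathcal U$ a graded comodule over the graded Hopf algebra $\mathcal U_+$, see [Hai14, Sec. 8.1] and [BHZ19, Secs 4.3, 5.5]. We write $\mathcal A$ for the antipode and $G$ for the group of characters. The operators $\Gamma_g=(\mathrm{id}\otimes g)\Delta$ satisfy $\Gamma_g\Gamma_h=\Gamma_{gh}$.

We use the notation $\Delta\tau=\sum\tau^{(1)}\otimes\tau^{(2)}$. Apart from $\tau\otimes\mathbf 1$, every term has $\tau^{(1)}\prec\tau$ and $|\tau^{(1)}|<|\tau|$. Each $\tau^{(2)}$ is a monomial in the $X_i$ and in elements $\mathcal J_{k+\ell}\rho$, where $\mathcal I_k\rho$ is a planted subtree of $\tau$; in particular $\rho\prec\tau$.

The elements $\tilde{\mathcal J}_k\tau=\sum_m\frac{(-X)^m}{m!}\mathcal J_{k+m}\tau$ of positive degree, together with the $X_i$, also generate $\mathcal U_+$ freely. One has
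$$\Gamma_g\mathcal I_k\tau=\mathcal I_k\Gamma_g\tau+\sum_\ell\frac{(X+g(X))^\ell}{\ell!}\,g(\tilde{\mathcal J}_{k+\ell}\tau).\tag{2.2}$$

**Definition 2.1.** Throughout, $\mathcal T$ is the span of a set $B$ of trees with the following properties.

1. For every $\alpha$, only finitely many trees in $B$ have degree at most $\alpha$.
2. One has $\mathbf 1\in B$, and $X^n\tau\in B$ if and only if $\tau\in B$. If the tree (2.1) is in $B$, then so are the $\tau_i$ and the $\mathcal I_{k_i}\tau_i$.
3. One has $\Delta\mathcal T\subset\mathcal T\otimes\mathcal U_+$.

We write $B_-$ for the finite set of irreducible trees in $B$ of degree at most $0$. We write $\bar{\mathcal T}$ for the span of $B$ and of all $X^n\mathcal I_k\tau$ with $\tau\in B$. Finally, $\mathcal T_+$ is the Hopf subalgebra generated by the $X_i$ and the $\mathcal J_k\tau$ with $\tau\in B$.

**Example 2.2.** Both structures of [BHZ19] are of this form, with the customary convention that noise edges and their upper nodes are undecorated. In the reduced structure of a normal subcritical rule, the label of a node is the product of the noises attached to it. In the extended structure $\mathcal T^{\mathrm{ex}}$, the label also records the colour and the extended decoration, and the degree is $|\cdot|_+$. We never need the rule to be complete, except to define $\mathcal T^{\mathrm{ex}}$.

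### 2.3 A factorisation of the space of trees

Let $\mathcal U_0$ be the span of the trees (2.1) with $n=0$ and $|\mathcal I_{k_i}\tau_i|\le0$ for all $i$. Let $\pi_0\colon\mathcal U\to\mathcal U_0$ be the projection that annihilates all other trees. It is multiplicative, and $\mathcal U_0$ has no component of positive degree.

**Proposition 2.3.** *The map $\Phi=(\pi_0\otimes\mathrm{id})\Delta$ is a degree-preserving bijection from $\mathcal U$ to $\mathcal U_0\otimes\mathcal U_+$. In particular, if $\pi_0\Gamma_g\rho=0$ for all $g\in G$, then $\rho=0$.*

*Proof.* Identify $\mathcal U$ multiplicatively with $\mathcal U_0\otimes\mathcal U_+$ as follows. Send $\zeta$ to $\zeta\otimes\mathbf 1$ and $X_i$ to $\mathbf 1\otimes X_i$. Send $\mathcal I_k\tau$ to $\mathcal I_k\tau\otimes\mathbf 1$ if its degree is at most $0$, and to $\mathbf 1\otimes\mathcal J_k\tau$ otherwise.

Then $\Phi$ becomes a multiplicative map that fixes the labels and the $X_i$. Moreover,
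$$\Phi\,\mathcal I_k\tau=(\pi_0\mathcal I_k\otimes\mathrm{id})\Delta\tau+\mathbf 1\otimes\mathcal J_k\tau$$
equals $\mathcal I_k\tau$ plus a polynomial in the $X_i$ and in planted trees $\mathcal I_\ell\sigma$ with $\sigma\prec\tau$. Such a unitriangular substitution is invertible. ∎

## 3 Triangular maps

### 3.1 Compatible maps

A linear map $M\colon\mathcal T\to\mathcal U$ is *compatible* if
$$M\mathbf 1=\mathbf 1,\qquad MX^n\tau=X^nM\tau,\qquad M\mathcal I_k\tau=\mathcal I_kM\tau\quad\text{whenever }\mathcal I_k\tau\in B.$$
Its values on irreducible trees are arbitrary and determine it. The same formulae extend it to $\bar{\mathcal T}$.

For $g\in G$, define a character $g^M$ of $\mathcal T_+$ and a map $D_g\colon\bar{\mathcal T}\to\mathcal U$ by
$$D_g=\Gamma_g^{-1}M\Gamma_{g^M},\qquad g^M(X_i)=g(X_i),\qquad g^M(\tilde{\mathcal J}_k\tau)=g(\tilde{\mathcal J}_kD_g\tau)\quad\text{if }|\mathcal I_k\tau|>0.\tag{3.1}$$
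This is a recursion, since $D_g\tau$ involves $g^M(\mathcal J_\ell\rho)$ only for $\rho\prec\tau$. All these quantities are polynomial in $g$, so $D_g=(\mathrm{id}\otimes g)\Delta^M$ for a unique map $\Delta^M$. This is Hairer's map, as recalled in [BHZ19, Sec. 6.4.3]. The following identity appears for preparation maps in [Bru18, BB21].

**Lemma 3.1.** *One has $D_g\mathbf 1=\mathbf 1$, $D_gX^n\tau=X^nD_g\tau$, and*
$$D_g\mathcal I_k\tau=\mathcal I_kD_g\tau-\sum_{|\ell|\ge|\mathcal I_k\tau|}\frac{X^\ell}{\ell!}\,g(\tilde{\mathcal J}_{k+\ell}D_g\tau).\tag{3.2}$$

*Proof.* The first two identities follow from $g^M(X_i)=g(X_i)$. By (2.2) and (3.1), applying $\Gamma_g$ to the right hand side of (3.2) gives
$$\mathcal I_kM\Gamma_{g^M}\tau+\sum_{|\ell|<|\mathcal I_k\tau|}\frac{(X+g(X))^\ell}{\ell!}\,g^M(\tilde{\mathcal J}_{k+\ell}\tau)=M\Gamma_{g^M}\mathcal I_k\tau.\qquad∎$$

**Definition 3.2.** A compatible map is *triangular at $\tau$* if $D_g\tau\in\mathcal U^{\ge|\tau|}$ for all $g\in G$. It is *triangular* if this holds for all $\tau\in B$. We write $\mathfrak R(\mathcal T)$ for the set of triangular maps with values in $\mathcal T$.

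By Lemma 3.1, triangularity at $\tau$ implies triangularity at $X^n\tau$ and at $\mathcal I_k\tau$.

### 3.2 Parametrisation

For irreducible $\tau\in B$, set $c_M(\tau)=(\pi_0\otimes\mathrm{id})\Delta^M\tau$.

**Theorem 3.3.** *The map $M\mapsto c_M$ is a bijection from the compatible maps $\mathcal T\to\mathcal U$ onto the families of elements of $\mathcal U_0\otimes\mathcal U_+$ indexed by the irreducible trees of $B$. Moreover, $M$ is triangular if and only if*
$$c_M(\tau)\in\mathcal U_0^{\ge|\tau|}\otimes\mathcal U_+\quad\text{for every irreducible }\tau\in B.\tag{3.3}$$
*The triangular maps are therefore in bijection with the vector space $\bigoplus_{\tau\in B_-}\mathcal U_0^{\ge|\tau|}\otimes\mathcal U_+$.*

The point is that triangularity needs to be imposed only on the $\pi_0$-component. The first step in the proof of the next lemma is a version of [HQ18, Thm B.1].

**Lemma 3.4.** *Let $\tau\in B$, and let $M$ be triangular at every $\sigma\in B$ with $\sigma\prec\tau$. If $\pi_0D_g\tau\in\mathcal U^{\ge|\tau|}$ for all $g$, then $M$ is triangular at $\tau$.*

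*Proof.* Fix $g,u\in G$. For $\lambda\in(0,1]$, define $u_\lambda(\mu)=\lambda^{|\mu|}u(\mu)$ and $\delta_\lambda\sigma=\lambda^{|\sigma|}\sigma$, so that $\delta_\lambda\Gamma_{u_\lambda}=\Gamma_u\delta_\lambda$. Put $g_\lambda=gu_\lambda^{-1}$ and $h_\lambda=(g_\lambda^M)^{-1}g^M$. Every coordinate of $g_\lambda$ stays bounded as $\lambda\to0$, and
$$\Gamma_{u_\lambda}D_g=D_{g_\lambda}\Gamma_{h_\lambda}.\tag{3.4}$$

We claim that $h_\lambda(\mu)=O(\lambda^{|\mu|})$ for $\mu=X_i$, and for $\mu=\mathcal J_k\sigma$ with $\sigma\in B$ and $\sigma\prec\tau$. The first case holds because $h_\lambda(X_i)=u_\lambda(X_i)$.

For the second we use induction on $\sigma$. Apply (3.4) to $\mathcal I_k\sigma$ and take the coefficient of $\mathbf 1$, which we denote by $\mathbf 1^*$. On the left we obtain $O(\lambda^{|\mathcal I_k\sigma|})$, because $D_g\mathcal I_k\sigma\in\mathcal U^{\ge|\mathcal I_k\sigma|}$. On the right we obtain
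$$h_\lambda(\mathcal J_k\sigma)+\sum h_\lambda(\sigma^{(2)})\,\mathbf 1^*\big(D_{g_\lambda}\mathcal I_k\sigma^{(1)}\big).$$
By (3.2), a term of the sum vanishes unless $|\mathcal I_k\sigma^{(1)}|\le0$, that is, unless $|\sigma^{(2)}|\ge|\mathcal I_k\sigma|$. The claim follows from the induction hypothesis.

Now apply $\delta_\lambda\pi_0$ to (3.4), evaluated at $\tau$. This gives
$$\pi_0\Gamma_u\delta_\lambda D_g\tau=\sum h_\lambda(\tau^{(2)})\,\delta_\lambda\pi_0D_{g_\lambda}\tau^{(1)}.$$
By our hypotheses, $\pi_0D_{g_\lambda}\tau^{(1)}$ is bounded in a finite-dimensional subspace of $\mathcal U^{\ge|\tau^{(1)}|}$. By the claim, the right hand side is therefore $O(\lambda^{|\tau|})$.

Hence every homogeneous component $\rho$ of $D_g\tau$ of degree below $|\tau|$ satisfies $\pi_0\Gamma_u\rho=0$. Since $u$ is arbitrary, Proposition 2.3 gives $\rho=0$. ∎

*Proof of Theorem 3.3.* For irreducible $\tau$, define $c^0(\tau)\in\mathcal U_0\otimes\mathcal U_+$ by
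$$(\mathrm{id}\otimes g)\,c^0(\tau)=\pi_0\Gamma_g^{-1}M(\Gamma_{g^M}\tau-\tau).$$
It depends only on the values of $M$ on trees $\sigma\prec\tau$. By (3.1), we have $c_M(\tau)=(\mathrm{id}\otimes\mathcal A)\Phi M\tau+c^0(\tau)$. Since $\mathcal A^2=\mathrm{id}$, this is equivalent to
$$M\tau=\Phi^{-1}(\mathrm{id}\otimes\mathcal A)\big(c_M(\tau)-c^0(\tau)\big).\tag{3.5}$$
This recursion produces exactly one compatible map from any given family.

Condition (3.3) is clearly necessary for triangularity. It is sufficient by induction, using Lemma 3.4 for irreducible trees and Lemma 3.1 for the others. Finally, $\mathcal U_0^{\ge|\tau|}=0$ when $|\tau|>0$. ∎

**Corollary 3.5.** *A triangular map preserves degrees if and only if each $c_M(\tau)$ is a linear combination of terms $\sigma\otimes\mathbf 1$ with $|\sigma|=|\tau|$. In that case $\Gamma_gM=M\Gamma_{g^M}$ for all $g$.*

*Proof.* The recursions (3.1) and (3.5) respect the total degree. Hence $M$ preserves degrees if and only if $\Delta^M$ does, and this holds if and only if each $c_M(\tau)$ has total degree $|\tau|$. A term $\sigma\otimes\mu$ of total degree $|\tau|$ with $|\sigma|\ge|\tau|$ has $\mu=\mathbf 1$. So $D_g$ does not depend on $g$, and taking $g$ to be the counit gives $D_g=M$. ∎

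The maps $M$ of [BHZ19, Thm 6.16] are of this kind. They are compatible and preserve degrees, and their cointeraction property reads $\Gamma_gM=M\Gamma_{g\circ M}$. By induction in (3.1), this gives $D_g=M$.

### 3.3 Structures generated by a rule

In this subsection, $\mathcal T$ is the reduced structure of a normal subcritical rule. Put $\mathcal T_{\mathfrak t,k}=\{\rho\in\mathcal T:\mathcal I^{\mathfrak t}_k\rho\in\mathcal T\}$. If the planted factors of a tree lie in $B$, then its membership in $\mathcal T$ or in $\mathcal T_{\mathfrak t,k}$ depends only on the label and the edge types at its root.

Let $\mathfrak A$ be the set of linear maps $R\colon\mathcal T\to\mathcal T$ such that:

- $R$ fixes $\mathbf 1$ and the planted trees, commutes with the $X_i$, and preserves each $\mathcal T_{\mathfrak t,k}$;
- for every $g\in G$, the map $\Gamma_g^{-1}R\Gamma_g$ does not lower degrees.

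These are linear equations, so $\mathfrak A$ is an affine space. The preparation maps of [Bru18] satisfy the stronger condition that $R$ commutes with $G$. Following that paper, let $M^\circ$ send the tree (2.1) to $\zeta X^n\prod_i\mathcal I_{k_i}(M\tau_i)$.

**Proposition 3.6.** *For each $R\in\mathfrak A$, there is a unique compatible map with $M=RM^\circ$, and it belongs to $\mathfrak R(\mathcal T)$. Every element of $\mathfrak R(\mathcal T)$ with an inverse in $\mathfrak R(\mathcal T)$ arises from exactly one $R\in\mathfrak A$.*

*Proof.* The equation $M=RM^\circ$ defines $M$ recursively. By induction, $M$ is compatible and preserves $\mathcal T$ and each $\mathcal T_{\mathfrak t,k}$.

The map $M^\circ$ is multiplicative and agrees with $M$ on polynomials and planted trees. Hence $D^\circ_g=\Gamma_g^{-1}M^\circ\Gamma_{g^M}$ sends (2.1) to $\zeta X^n\prod_iD_g\mathcal I_{k_i}\tau_i$. If $M$ is triangular at the $\tau_i$, this element lies in $\mathcal T^{\ge|\tau|}$. Since $D_g=(\Gamma_g^{-1}R\Gamma_g)D_g^\circ$, triangularity follows by induction.

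Conversely, let $M$ and $N=M^{-1}$ belong to $\mathfrak R(\mathcal T)$. Then $N^\circ$ is the inverse of $M^\circ$, so the only candidate is $R=MN^\circ$. It satisfies the first condition defining $\mathfrak A$.

Put $h=(g^M)^N$. The operator
$$\Gamma_g^{-1}\Gamma_h=\big(\Gamma_g^{-1}M\Gamma_{g^M}\big)\big(\Gamma_{g^M}^{-1}N\Gamma_h\big)$$
does not lower degrees. As it belongs to the structure group, it is the identity on $\mathcal T$. Therefore
$$\Gamma_g^{-1}R\Gamma_g=\big(\Gamma_g^{-1}M\Gamma_{g^M}\big)\big(\Gamma_{g^M}^{-1}N^\circ\Gamma_h\big).$$
Neither factor lowers degrees, the second by the argument above applied to $N$. ∎

## 4 Models

### 4.1 Smooth models

Fix kernels $K_{\mathfrak t}$ as in [Hai14, Ass. 5.1]. That is, $K_{\mathfrak t}=\sum_{n\ge0}K_{\mathfrak t,n}$, where $K_{\mathfrak t,n}$ is smooth, is supported in $\{\|x\|\le2^{-n}\}$, and satisfies $|\partial^kK_{\mathfrak t,n}|\lesssim2^{n(\sum_i\mathfrak s_i-|\mathfrak t|+|k|)}$.

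Let $\mathscr S$ be the Fréchet space of families $S=(S_{\mathfrak t})$ of smooth functions on $\mathbb R^d\times\mathbb R^d$ that are supported in $\{\|x-y\|\le1\}$ and have all derivatives bounded. Given $S\in\mathscr S$, set
$$\mathcal K_{\mathfrak t}\eta=K_{\mathfrak t}*\eta+\int S_{\mathfrak t}(\cdot,y)\,\eta(y)\,dy.$$
The setting of [BHZ19] is $S=0$.

A linear map $\boldsymbol\Pi\colon\mathcal T\to C^\infty(\mathbb R^d)$ is *admissible* if
$$\boldsymbol\Pi\mathbf 1=1,\qquad\boldsymbol\Pi X^n\tau=x^n\,\boldsymbol\Pi\tau,\qquad\boldsymbol\Pi\mathcal I_k\tau=\partial^k\mathcal K\boldsymbol\Pi\tau.$$
These formulae extend it to $\bar{\mathcal T}$. As in [BHZ19, Sec. 6], we define characters $f_x$ of $\mathcal T_+$ and maps $\Pi_x$ recursively by
$$\Pi_x=\boldsymbol\Pi\Gamma_{f_x},\qquad f_x(X_i)=-x_i,\qquad f_x(\tilde{\mathcal J}_k\tau)=-(\partial^k\mathcal K\Pi_x\tau)(x)\quad\text{if }|\mathcal I_k\tau|>0.$$
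By (2.2),
$$(\Pi_x\mathcal I_k\tau)(y)=(\partial^k\mathcal K\Pi_x\tau)(y)+\sum_\ell\frac{(y-x)^\ell}{\ell!}f_x(\tilde{\mathcal J}_{k+\ell}\tau).\tag{4.1}$$
Put $e_x(\tau)=(\Pi_x\tau)(x)$. Then $f_x$ is the only character for which $e_x$ vanishes on the $X_i$ and on the planted trees of positive degree.

Set $\gamma_{xy}=f_x^{-1}f_y$ and $\Gamma_{xy}=\Gamma_{\gamma_{xy}}$, so that $\Pi_y=\Pi_x\Gamma_{xy}$. We call $Z=(\Pi,\Gamma)$ a *smooth model* if the following bounds hold locally uniformly for every $\tau\in B$:

- $|(\Pi_x\tau)(y)|\lesssim\|x-y\|^{|\tau|}$;
- the component of degree $\alpha$ of $\Gamma_{xy}\tau$ is $O(\|x-y\|^{|\tau|-\alpha})$.

**Lemma 4.1.** *An admissible $\boldsymbol\Pi$ yields a smooth model if and only if $e_x(\tau)=0$ for all $x$ and all irreducible $\tau\in B$ of positive degree. Consequently, smooth models correspond bijectively to arbitrary choices of the smooth functions $\boldsymbol\Pi\tau$, $\tau\in B_-$.*

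*Proof.* The condition is clearly necessary. If it holds, then $e_y$ vanishes on all trees of positive degree in $\bar{\mathcal T}$, so
$$(\Pi_x\sigma)(y)=\sum_{|\sigma^{(1)}|\le0}e_y(\sigma^{(1)})\,\gamma_{yx}(\sigma^{(2)}).$$
It thus suffices to prove $|\gamma_{yx}(\mathcal J_k\tau)|\lesssim\|x-y\|^{|\mathcal I_k\tau|}$.

Take $\sigma=\mathcal I_k\tau$. By (4.1), the left hand side is a Taylor remainder of a smooth function and has the required order. On the right, the term with $\sigma^{(1)}=\mathbf 1$ is $\gamma_{yx}(\mathcal J_k\tau)$, and the other terms have the required order by induction.

For the last assertion, note that the condition $e_x(\tau)=0$ expresses $\boldsymbol\Pi\tau$ in terms of smaller trees. ∎

### 4.2 Jets and generic kernels

Let $\mathcal V$ be the set of pairs $v=(g,e)$ of the following form. The first entry $g$ is a character of $\mathcal T_+$. The second entry $e$ is a linear form on $\bar{\mathcal T}$ with $e(\mathbf 1)=1$, which vanishes on trees of positive degree and on multiples of the $X_i$.

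This is an affine space. Its coordinates are the $g(X_i)$, the $g(\mathcal J_k\tau)$, and the values of $e$ on $B_-$ and on the planted trees of non-positive degree. The *jet* of a smooth model at $x$ is $(f_x,e_x)\in\mathcal V$. We write $\mathcal V_S$ for the set of jets of all smooth models at all points.

For $\rho\in\bar{\mathcal T}$, define the polynomial $P_\rho(g,e)=e(\Gamma_g^{-1}\rho)$, so that
$$(\boldsymbol\Pi\rho)(x)=P_\rho(f_x,e_x).$$
If $P_\rho=0$ on $\mathcal V$, then varying $e$ gives $\pi_0\Gamma_g\rho=0$ for all $g$. By Proposition 2.3, the map $\rho\mapsto P_\rho$ is therefore injective.

**Definition 4.2.** We call $S\in\mathscr S$ *generic* if no non-zero polynomial on $\mathcal V$ vanishes on $\mathcal V_S$.

**Proposition 4.3.** *The generic $S$ form a residual subset of $\mathscr S$.*

*Proof.* The polynomials on $\mathcal V$ form a countable increasing union of finite-dimensional spaces. Fix one such space $V$. For fixed points $x_j$ and fixed functions $\boldsymbol\Pi\tau$, $\tau\in B_-$, the jets at the $x_j$ depend continuously and polynomially on $S$. It therefore suffices to find one $S$ and one model whose jets at finitely many points separate the elements of $V$. The corresponding determinant is then non-zero on an open dense subset of $\mathscr S$.

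Choose a finite set $B'\subset B$ that contains the trees indexing the coordinates on which $V$ depends, or their branches when these trees are planted. We take it closed under passing to branches, planted factors and left factors of $\Delta$. Choose $N$ so large that all multi-indices occurring in these coordinates, in the trees of $B'$, or in a non-zero $\mathcal J_k\tau$ with $\tau\in B'$, satisfy $|k|\le N$.

Let $U$ be an open ball of diameter less than $1$. A non-zero polynomial cannot vanish on an open set. So we can choose finitely many $v_j=(g_j,e_j)\in\mathcal V$ that separate the span of $V$ and the $P_\sigma$, $\sigma\in B'$, and such that the points $x_j=-g_j(X)$ are distinct and lie in $U$.

We construct $\boldsymbol\Pi$ recursively on $B'$, and on the $\mathcal I_k\tau$ with $\tau\in B'$ and $|k|\le N$, in such a way that
$$(\boldsymbol\Pi\sigma)(x_j)=P_\sigma(v_j)\quad\text{for all }j.\tag{4.2}$$

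- For $\tau\in B_-$, take any smooth function satisfying (4.2).
- Multiplication by $X^n$ preserves (4.2).
- Given $\boldsymbol\Pi\tau$, set $\boldsymbol\Pi\mathcal I^{\mathfrak t}_k\tau=\partial^k(K_{\mathfrak t}*\boldsymbol\Pi\tau+s^{\mathfrak t}_\tau)$. Here $s^{\mathfrak t}_\tau\in C_c^\infty(U)$ has its derivatives at the $x_j$ chosen to ensure (4.2).
- For irreducible $\tau$ of positive degree, define $\boldsymbol\Pi\tau$ by $e_x(\tau)=0$, where $f_x$ is determined by the characterisation following (4.1). Applied to the smaller trees, (4.2) and that characterisation give $f_{x_j}=g_j$ on the generators involved. Since $e_j(\tau)=0$, (4.2) then holds for $\tau$ as well.

By (4.2), the functions $\boldsymbol\Pi\sigma$, $\sigma\in B'$, are linearly independent on $U$. Choose a dual family $\psi_\sigma\in C_c^\infty(U)$ and put
$$S_{\mathfrak t}(x,y)=\sum_{\sigma\in B'}s^{\mathfrak t}_\sigma(x)\,\psi_\sigma(y).$$
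Then $\boldsymbol\Pi$ is the restriction of a smooth model for this $S$. By (4.2), its jet at $x_j$ agrees with $v_j$ in all the coordinates on which $V$ depends. ∎

### 4.3 Estimates

Let $\alpha_0$ be the lowest degree in $B$, and fix an integer $r>-\alpha_0$. Let $\mathcal B$ be the set of smooth functions supported in the unit ball whose $C^r$ norm is at most $1$. We write $\phi^\lambda_x$ for $\phi$ centred at $x$ and rescaled to scale $\lambda$, with its integral unchanged. For compact $\mathfrak K$, put
$$\|Z\|_{\tau,\mathfrak K}=\sup_{x\in\mathfrak K,\ \lambda\in(0,1],\ \phi\in\mathcal B}\lambda^{-|\tau|}\,|\langle\Pi_x\tau,\phi_x^\lambda\rangle|.$$
Define $\|Z;Z'\|_{\tau,\mathfrak K}$ in the same way from $\Pi_x-\Pi_x'$. The topology on smooth models is given by these pseudo-metrics together with their analogues for $\Gamma$, see [BHZ19, Sec. 6.3].

We shall consider quantities that depend on $Z$ and on parameters $x,y,\lambda,\phi$. Such a quantity is *controlled by $E\subset B$* if, for every compact $\mathfrak K$, there are a finite set $E'\subset E$ and a compact set $\bar{\mathfrak K}$ with the following property. On every set of models where $\max_{\sigma\in E'}\|Z\|_{\sigma,\bar{\mathfrak K}}$ is bounded, the quantity is bounded and is Lipschitz for $\max_{\sigma\in E'}\|Z;Z'\|_{\sigma,\bar{\mathfrak K}}$. Both bounds are required to be uniform in $x,y\in\mathfrak K$, $\lambda$ and $\phi$.

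Sums and products of controlled quantities are controlled. Write $E_\tau$ for the set of trees in $B$ of the form $\sigma$ or $\mathcal I_k\sigma$ with $\sigma\preceq\tau$.

**Lemma 4.4.** *For $\tau\in B$, the following quantities are controlled by $E_\tau$:*

1. *$f_x(\tilde{\mathcal J}_k\tau)$, for every $k$;*
2. *$\|x-y\|^{|\ell|-|\mathcal I_k\tau|}\,\gamma_{xy}(\mathcal J_{k+\ell}\tau)$, whenever $\mathcal I_k\tau\in B$.*

*Proof.* The piece $K_{\mathfrak t,n}$ contributes $O(2^{-n|\mathcal I_k\tau|})$ to the first quantity, which is summable.

For the second quantity, the case $\|x-y\|\ge\frac12$ follows from the first. Otherwise put $\lambda=\|x-y\|$ and test the identity
$$\Pi_y\mathcal I_k\tau=\sum\gamma_{xy}(\tau^{(2)})\,\Pi_x\mathcal I_k\tau^{(1)}+\sum_m\frac{(\cdot-x)^m}{m!}\,\gamma_{xy}(\mathcal J_{k+m}\tau)$$
against $\phi_x^\lambda$, where $\int\phi(z)z^m\,dz=\ell!\,\delta_{m\ell}$ for $|m|<|\mathcal I_k\tau|$. This isolates $\lambda^{|\ell|}\gamma_{xy}(\mathcal J_{k+\ell}\tau)$. By induction, each of the other terms is $\lambda^{|\mathcal I_k\tau|}$ times a controlled quantity. ∎

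In particular, the $\|Z;Z'\|_{\tau,\mathfrak K}$ alone define the topology. Also, since $\Pi_x=\Pi_y\Gamma_{yx}$, the distribution $\Pi_x\tau$ is controlled on every compact set, and not only near $x$.

For the converse results we need the following assumption. Its second part holds for almost every choice of noise degrees.

**Assumption 1.** Every planted tree $\mathcal I_k^{\mathfrak t}\tau\in B$ has $|k|<|\mathfrak t|$. If $\tau\in B$ carries some label other than $\mathbf 1$, then $|\tau|\ne0$ and $|\tau|+|\mathfrak t|\notin\mathbb Z$ for all $\mathfrak t$.

Under this assumption, a tree of $B$ that carries only the label $\mathbf 1$ is either $\mathbf 1$ or of positive degree. All trees in $B_-$ have negative degree.

**Lemma 4.5.** *Under Assumption 1, the quantities in Lemma 4.4, and $\lambda^{-|\rho|}\langle\Pi_x\rho,\phi_x^\lambda\rangle$ for $\rho\in E_\tau$, are controlled by $\{\sigma\in B_-:\sigma\preceq\tau\}$.*

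*Proof.* We use two standard estimates. Both hold for models and for differences of models.

- If $|\tau|>0$, then $\Pi_x\tau$ is of order $\lambda^{|\tau|}$, with a bound in terms of $\Gamma_{xy}\tau$ and of $\Pi$ on the trees occurring in $\Gamma_{xy}\tau-\tau$. This follows from the reconstruction theorem [Hai14, Thm 3.10 and Prop. 3.31].
- Suppose that a kernel is regularising of order $\beta>0$ and that $|\tau|+\beta\notin\mathbb Z$. Apply it to $\Pi_x\tau$ and subtract the Taylor terms at $x$ of order below $|\tau|+\beta$. The result is of order $\lambda^{|\tau|+\beta}$, with a bound in terms of $\Pi_x\tau$ and $\Gamma_{xy}\tau$ [Hai14, Lem. 5.19].

Argue by induction on $\tau$. If $\tau$ carries only the label $\mathbf 1$, the quantities associated with $\tau$ and $\mathcal I_k\tau$ do not depend on the model, and they are bounded by Lemma 4.1.

Otherwise, $\Gamma_{xy}\tau$ is controlled by induction. The bound on $\Pi_x\tau$ is trivial for $\tau\in B_-$, is inherited from a smaller tree if $\tau$ is not irreducible, and follows from the first estimate in the remaining case. The second estimate, applied to $\partial^k\mathcal K_{\mathfrak t}$ with $\beta=|\mathfrak t|-|k|$, gives the bound on $\Pi_x\mathcal I_k\tau$. Lemma 4.4 closes the induction. ∎

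The next lemma perturbs a model at a single tree. It is a local version of the freedom described in [BH21], and its proof adapts the reconstruction argument of [CZ20].

**Lemma 4.6.** *Suppose that Assumption 1 holds. Let $Z$ be a smooth model, let $\tau_0\in B_-$ and $\varepsilon\in(0,1]$, and let $\psi$ be smooth with $|\langle\psi,\phi_x^\lambda\rangle|\le\varepsilon\lambda^{|\tau_0|}$ for all $x,\lambda,\phi$. Then there is a smooth model $Z'$ such that*
$$\Pi'_x\sigma=\Pi_x\sigma\quad(\sigma\prec\tau_0),\qquad\Pi'_x\tau_0=\Pi_x\tau_0+\psi,\qquad\|Z;Z'\|_{\tau,\mathfrak K}\le C\varepsilon\quad(\tau\in B).$$
*The constant $C$ depends on $Z$, $\tau$ and $\mathfrak K$, but not on $\psi$ or $\varepsilon$.*

*Proof.* By Lemma 4.1, we may choose the functions $\boldsymbol\Pi'\tau$, $\tau\in B_-$, successively. By Lemma 4.5, it suffices to obtain the bound for these trees. We leave the functions unchanged for $\tau\prec\tau_0$, and add $\psi$ at $\tau_0$.

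For $\tau\succ\tau_0$, write $\Pi'_x\tau-\Pi_x\tau=H+F_x$, where $H=\boldsymbol\Pi'\tau-\boldsymbol\Pi\tau$ is still to be chosen. The function $F_x(y)$ is determined by the earlier steps and is smooth in $(x,y)$. Since
$$F_x-F_z=\Pi'_z(\Gamma'_{zx}\tau-\tau)-\Pi_z(\Gamma_{zx}\tau-\tau),$$
Lemma 4.5 gives, locally uniformly,
$$|\langle F_x-F_z,\phi_z^\mu\rangle|\lesssim\varepsilon\,\mu^{\alpha_0}(\mu+\|x-z\|)^{|\tau|-\alpha_0}.\tag{4.3}$$

Choose $\varphi$ smooth and supported in the unit ball, with integral $1$ and with vanishing moments of orders $1,\dots,r$. Let $\varphi_n$ be its rescaling to scale $2^{-n}$. Put $\chi^\pm_n=\varphi_{n+1}\pm\varphi_n$ for $n\ge0$, and $\chi^\pm_{-1}=\varphi$. Then $\sum_n\chi_n^-*\chi_n^+=\delta$. Define
$$H=-\sum_{n\ge-1}\chi_n^-*\big[z\mapsto(\chi_n^+*F_z)(z)\big].$$
The functions in brackets are bounded in $C^\infty$ uniformly in $n$, and $\chi^-_n$ has integral zero for $n\ge0$. So the series converges in $C^\infty$. Moreover,
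$$H+F_x=\sum_{n\ge-1}\chi_n^-*\big[z\mapsto\big(\chi_n^+*(F_x-F_z)\big)(z)\big].$$

Test this against $\phi_x^\lambda$. If $2^{-n}\ge\lambda$, the $n$th term is $O(\varepsilon2^{-n|\tau|})$ by (4.3). If $2^{-n}<\lambda$, the vanishing moments of $\chi_n^-$ provide a factor $(2^{-n}/\lambda)^r$, and the term is $O(\varepsilon\lambda^{|\tau|}(2^{-n}/\lambda)^{r+\alpha_0})$. Since $|\tau|<0<r+\alpha_0$, the sum is $O(\varepsilon\lambda^{|\tau|})$. ∎

### 4.4 Smoothing words

A *word* is a composition $X^{n_0}\mathcal I_{k_1}X^{n_1}\cdots\mathcal I_{k_m}X^{n_m}$, with its natural degree. Under Assumption 1, each tree in $B$ of negative degree can be written uniquely as $w\tau$, with $w$ a word and $\tau\in B_-$.

All the planted trees met in forming $w\tau$ from $\tau$ have negative degree, so no Taylor terms occur in (4.1). Hence
$$\Pi_x(w\tau)=w_x\Pi_x\tau,$$
where the operator $w_x$ is obtained by replacing $X^n$ with multiplication by $(\cdot-x)^n$, and $\mathcal I_k$ with $\partial^k\mathcal K$. Commuting all the multiplications to the left gives
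$$w_x\eta=\sum_n(\cdot-x)^n\,(L_{w,n}*\eta)+S_{w,x}\eta.\tag{4.4}$$
The sum is finite. The $L_{w,n}$ are compactly supported distributions that do not depend on $x$ or $S$. The operator $S_{w,x}$ collects the terms containing $S$. It has a smooth kernel, supported at bounded distance from the diagonal and depending polynomially on $x$.

We extend these notations linearly in $w$. For $p\in\mathbb R^d$, put $p_\lambda=(\lambda^{-\mathfrak s_i}p_i)_i$.

**Definition 4.7.** A homogeneous linear combination $w$ of words is *smoothing* if all the $L_{w,n}$ are smooth functions. It is *sharp* if, for some $n$ and some $p\ne0$,
$$\limsup_{\lambda\to0}\lambda^{|n|-|w|}\,|\hat L_{w,n}(p_\lambda)|>0.$$
We write $\mathcal N$ for the span of those $w\tau\in\mathcal T$ of negative degree with $\tau\in B_-$ and $w$ smoothing.

The space $\mathcal N$ is graded and finite-dimensional, and it does not depend on $S$. By (4.4) and Lemma 4.5,
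$$(\Pi_x\nu)(y)\ \text{ is controlled by }B_-\text{ for every }\nu\in\mathcal N.\tag{4.5}$$

**Assumption 2.** If $w$ is homogeneous, $\tau\in B_-$, and $w\tau\in\mathcal T$ has negative degree, then $w$ is either smoothing or sharp.

**Remark 4.8.** This holds for all the usual kernels, such as the truncated heat kernel and the truncated Green's function of the Laplacian. Indeed, suppose that $\hat K_{\mathfrak t}$ agrees at infinity, up to a function decaying rapidly with all its derivatives, with some $a_{\mathfrak t}\in C^\infty(\mathbb R^d\setminus\{0\})$ satisfying $a_{\mathfrak t}(p_\lambda)=\lambda^{|\mathfrak t|}a_{\mathfrak t}(p)$. Then each $\hat L_{w,n}$ agrees in the same sense with a function $b_n$ satisfying $b_n(p_\lambda)=\lambda^{|w|-|n|}b_n(p)$. So $w$ is smoothing if all the $b_n$ vanish, and sharp otherwise. In this case $\mathcal N$ is computed by linear algebra from the $a_{\mathfrak t}$.

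## 5 Renormalisation of models

### 5.1 Admissible procedures

**Definition 5.1** ([BHZ19, Def. 6.15])**.** A linear map $M\colon\mathcal T\to\mathcal T$ is an *admissible renormalisation procedure* if:

- whenever $\boldsymbol\Pi$ is admissible and yields a smooth model $Z$, the map $\boldsymbol\Pi M$ is admissible and yields a smooth model $Z^M$;
- the map $Z\mapsto Z^M$ extends continuously to the completion of the space of smooth models.

For any linear map $M\colon\mathcal T\to\mathcal T$ and any $v=(g,e)\in\mathcal V$, we generalise (3.1) by setting
$$D_v=\Gamma_g^{-1}M\Gamma_{v^M},\qquad v^M(X_i)=g(X_i),\qquad v^M(\tilde{\mathcal J}_k\tau)=g(\tilde{\mathcal J}_kD_v\tau)-e(\mathcal I_kD_v\tau),\tag{5.1}$$
the last formula being imposed for $|\mathcal I_k\tau|>0$. Again, $D_v\tau$ is polynomial in $v$.

**Lemma 5.2.** *Let $v=(g,e)\in\mathcal V$.*

1. *Suppose that $v$ is the jet of $\boldsymbol\Pi$ at $x$ and that $\boldsymbol\Pi M$ is admissible. Then the objects associated with $\boldsymbol\Pi M$ satisfy $f_x^M=v^M$ and $\Pi_x^M=\Pi_xD_v$.*
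2. *If $M$ is compatible and is triangular at all $\sigma\prec\tau$ in $B$, then $D_v\tau=D_g\tau$.*

*Proof.* Evaluating (4.1) at $x$ gives $-(\partial^k\mathcal K\Pi_x\rho)(x)=f_x(\tilde{\mathcal J}_k\rho)-e_x(\mathcal I_k\rho)$ for all $\rho\in\mathcal T$. The first claim follows by induction, taking $\rho=D_v\tau$.

For the second, let $\sigma\prec\tau$ and $|\mathcal I_k\sigma|>0$. All components of $\mathcal I_kD_g\sigma$ have positive degree, so $e$ annihilates it. By induction, (5.1) reduces to (3.1). ∎

We record the sufficiency of triangularity, which is [Hai14, Thm 8.44] in the present setting. It requires neither Assumption 1 nor Assumption 2.

**Proposition 5.3.** *Every $M\in\mathfrak R(\mathcal T)$ is an admissible renormalisation procedure, for every $S\in\mathscr S$.*

*Proof.* The map $\boldsymbol\Pi M$ is admissible because $M$ is compatible. By Lemma 5.2, $\Pi_x^M\tau=\Pi_xD_{f_x}\tau$ with $D_{f_x}\tau\in\mathcal T^{\ge|\tau|}$. Hence $Z^M$ is a smooth model by Lemma 4.1.

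The coefficients of $D_{f_x}\tau$ are controlled by Lemma 4.4, so $\lambda^{-|\tau|}\langle\Pi_x^M\tau,\phi_x^\lambda\rangle$ is controlled too. Applying Lemma 4.4 to $Z^M$ shows that $Z\mapsto Z^M$ is Lipschitz on bounded sets. It therefore extends to the completion. ∎

### 5.2 The classification

**Theorem 5.4.** *Suppose that Assumptions 1 and 2 hold, and let $S\in\mathscr S$ be arbitrary. A linear map $M\colon\mathcal T\to\mathcal T$ is an admissible renormalisation procedure if and only if the following hold for every $v=(g,e)\in\mathcal V_S$.*

1. *One has $P_\rho(v)=0$ whenever $\rho$ is $M\mathbf 1-\mathbf 1$, or $MX_i\tau-X_iM\tau$ with $\tau\in B$, or $M\mathcal I_k\tau-\mathcal I_kM\tau$ with $\mathcal I_k\tau\in B$.*
2. *One has $e(D_v\tau)=0$ for every irreducible $\tau\in B$ of positive degree.*
3. *One has $D_v\tau\in\mathcal T^{\ge|\tau|}+\mathcal N$ for every $\tau\in B_-$.*

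*In that case $Z\mapsto Z^M$ is Lipschitz on bounded sets. If $S$ is generic, then $\mathcal V_S$ may be replaced by $\mathcal V$, so that the criterion is purely algebraic.*

*Proof.* Condition 1 says exactly that $\boldsymbol\Pi M$ is admissible for every smooth model. Given this, Lemmas 4.1 and 5.2 show that condition 2 says exactly that $Z^M$ is a smooth model. We assume both from now on, and prove that condition 3 is equivalent to continuity. The last assertion of the theorem is immediate, since all three conditions are polynomial identities in $v$.

*Sufficiency.* Let $\tau\in B_-$, and suppose that condition 3 holds for all $\sigma\in B_-$ with $\sigma\prec\tau$. We prove two statements by induction on $\tau$.

(a) With $v=(f_x,e_x)$, the coefficients of $D_v\tau$ are controlled by $B_-$.

(b) If condition 3 also holds at $\tau$, then $\lambda^{-|\tau|}\langle\Pi^M_x\tau,\phi_x^\lambda\rangle$ is controlled by $B_-$.

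The coefficients of $D_v\tau=\Gamma_{f_x}^{-1}M\Gamma_{f_x^M}\tau$ are polynomials in $f_x$ and in the $f_x^M(\mathcal J_k\rho)$ with $\rho\prec\tau$. The former are controlled by Lemma 4.5. The latter are controlled by Lemma 4.5 applied to $Z^M$, together with (b) for the smaller trees. This proves (a).

For (b), expand $D_v\tau$ in a basis of $\mathcal T^{\ge|\tau|}+\mathcal N$ consisting of trees of degree at least $|\tau|$ and of elements of $\mathcal N$. Then use $\Pi^M_x\tau=\Pi_xD_v\tau$, Lemma 4.5, (4.5), and $|\tau|<0$.

If condition 3 holds for all $\tau\in B_-$, then (b) and Lemma 4.5 show that $Z\mapsto Z^M$ is Lipschitz on bounded sets.

*Necessity.* Suppose that $Z\mapsto Z^M$ is continuous, and let $\tau\in B_-$ be the smallest tree at which condition 3 fails. Statement (a) holds for $\tau$.

Let $\beta<|\tau|$ be the lowest degree for which, for some $v\in\mathcal V_S$, the component of degree $\beta$ of $D_v\tau$ is not in $\mathcal N$. Let this $v$ be the jet of $Z$ at $x$. For any smooth model $Z'$ with jet $v'$ at $x$, write $\rho(Z')$ for the component of degree $\beta$ of $D_{v'}\tau$. Decompose
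$$\rho(Z)=\sum_{\sigma\in B_-}w_\sigma\sigma.$$
Let $\tau_0$ be the largest $\sigma$ for which $w_\sigma$ is not smoothing, and put $w=w_{\tau_0}$. By Assumption 2, $w$ is sharp. Let $n$ and $p$ be as in Definition 4.7.

Choose a complex test function whose integral against $z^me^{ip\cdot z}$ equals $\delta_{mn}$ for all $m$ occurring in (4.4). Apply the convolution terms of (4.4) to $y\mapsto e^{ip_\lambda\cdot(y-x)}$, and test against the rescaled test function. The result is $\lambda^{|n|}\hat L_{w,n}(p_\lambda)$.

For a phase $\vartheta$, put
$$\psi_\lambda(y)=c\,\lambda^{|\tau_0|}\cos\big(p_\lambda\cdot(y-x)+\vartheta\big).$$
Integration by parts bounds its pairing with a test function at scale $\mu$ by a multiple of $c\lambda^{|\tau_0|}\min(1,(\lambda/\mu)^r)$, which is at most $c\mu^{|\tau_0|}$. So, for a small constant $c>0$, the function $\varepsilon\psi_\lambda$ satisfies the hypothesis of Lemma 4.6 for all $\lambda$. In particular, $S_{w,x}\psi_\lambda$ is bounded near $x$, uniformly in $\lambda$.

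Recall that $|w|+|\tau_0|=\beta<0$. Taking real and imaginary parts, we find $\phi\in\mathcal B$, a phase $\vartheta$, a constant $\kappa>0$ and a sequence $\lambda\to0$ along which
$$|\langle w_x\psi_\lambda,\phi_x^\lambda\rangle|\ge\kappa\lambda^\beta.\tag{5.2}$$

Let $Z'$ be the model given by Lemma 4.6 for $\psi=\varepsilon\psi_\lambda$. By continuity at $Z$, if $\varepsilon$ is small enough, then $\|Z'^M\|_{\tau,\{x\}}$ is bounded uniformly in $\lambda$. Thus
$$\langle\Pi'_xD_{v'}\tau,\phi_x^\lambda\rangle=O(\lambda^{|\tau|})=o(\lambda^\beta).\tag{5.3}$$

We now evaluate the left hand side in three parts.

First consider the components of $D_{v'}\tau$ of degree other than $\beta$. Their coefficients are bounded, by (a). Those of lower degree lie in $\mathcal N$ and contribute $O(1)$, by (4.5). Those of higher degree contribute $o(\lambda^\beta)$.

Next, the coefficients of $\rho(Z')-\rho(Z)$ are $O(\varepsilon)$, by (a). For a tree $\sigma$ of degree $\beta$, the function $\Pi_x\sigma$ is smooth and fixed, so $\langle\Pi'_x\sigma,\phi_x^\lambda\rangle=O(1)+O(\varepsilon\lambda^\beta)$. Hence
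$$|\langle\Pi'_x(\rho(Z')-\rho(Z)),\phi_x^\lambda\rangle|\le C\varepsilon^2\lambda^\beta+O(1),$$
with $C$ independent of $\varepsilon$ and $\lambda$.

Finally,
$$\Pi'_x\rho(Z)=\Pi_x\rho(Z)+\sum_{\sigma\in B_-}(w_\sigma)_x(\Pi'_x\sigma-\Pi_x\sigma).$$
The first term is a fixed smooth function. The terms with $\sigma\prec\tau_0$ vanish. Those with $\sigma\succ\tau_0$ are $O(1)$, because $w_\sigma$ is smoothing. The remaining term is $\varepsilon w_x\psi_\lambda$.

Together with (5.2), these estimates give
$$\lambda^{-\beta}\,|\langle\Pi'_xD_{v'}\tau,\phi_x^\lambda\rangle|\ge\kappa\varepsilon-C\varepsilon^2-o(1).$$
For small fixed $\varepsilon$, this contradicts (5.3). ∎

**Theorem 5.5.** *Suppose that Assumptions 1 and 2 hold and that $\mathcal N=0$. For a linear map $M\colon\mathcal T\to\mathcal T$, the following are equivalent.*

1. *$M$ is an admissible renormalisation procedure for some generic $S$.*
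2. *$M$ is an admissible renormalisation procedure for every $S\in\mathscr S$.*
3. *$M\in\mathfrak R(\mathcal T)$. Equivalently, $M$ is given by (3.5) for a unique family of parameters $c(\tau)\in\mathcal U_0^{\ge|\tau|}\otimes\mathcal U_+$, $\tau\in B_-$, with $c(\tau)=0$ for the other irreducible trees.*

*Proof.* The third statement implies the second by Proposition 5.3, and the second implies the first by Proposition 4.3.

Assume the first. The conditions of Theorem 5.4 then hold on all of $\mathcal V$. Condition 1 and the injectivity of $\rho\mapsto P_\rho$ show that $M$ is compatible.

We prove triangularity at $\tau$ by induction. By Lemma 3.1, we may assume that $\tau$ is irreducible. By Lemma 5.2, $D_v\tau=D_g\tau$ for every $v=(g,e)$.

If $\tau\in B_-$, triangularity at $\tau$ is condition 3. Otherwise, condition 2 says that $e(D_g\tau)=0$ for all $g$ and $e$. Hence $\pi_0D_g\tau=0$ for all $g$, and Lemma 3.4 applies. The equivalent formulation in the third statement is Theorem 3.3. ∎

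The choice $S=0$ is never generic, since then $f_x(\tilde{\mathcal J}_0\mathbf 1)=-\int K$ for every model. For that choice, Theorem 5.4 applies with the smaller set $\mathcal V_0$.

### 5.3 Examples

In the following examples there is a single kernel, the truncated heat kernel $K$, and the scaling is parabolic. Assumption 2 holds by Remark 4.8. We take noise degrees for which Assumption 1 holds.

**Example 5.6 (The standard equations).** Suppose that all degrees in $B$ exceed $-2$ and that each edge carries at most one spatial derivative. This covers the KPZ, generalised KPZ and parabolic Anderson equations in their whole subcritical range.

The words occurring in trees of negative degree then have degree less than $2$. They are the empty word, the spatial coordinates $X_j$, and the first spatial derivatives $\mathcal I_j$ of $\mathcal I$. For $w=\sum_j(a_jX_j+b_j\mathcal I_j)$, the distributions in (4.4) are the $a_j\delta$ and $\sum_jb_j\partial_jK$. So $w$ is sharp unless it is zero, and $\mathcal N=0$.

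For the rule read off from the subcritical $\Phi^4$ equation, all degrees exceed $-3$ and the edges carry no derivatives. The relevant words are monomials in $X$ and the single letter $\mathcal I$, so again $\mathcal N=0$. Theorem 5.5 applies in all these cases.

**Example 5.7 (An infinite-dimensional family).** Consider $\partial_tu=\Delta u+F(u)\xi$ with $-2<|\Xi|\le-1$. Then $\mathcal T=\mathcal Q\oplus\Xi\mathcal Q$, where $\mathcal Q$ is the algebra generated by the $X_i$ and the $\mathcal I\tau$, $\tau\in B$. This algebra is invariant under $G$ and has no component of negative degree.

Define a derivation $\mathsf d$ of $\mathcal Q$ by
$$\mathsf dX_i=0,\qquad\mathsf d\,\mathcal I(\mu)=0,\qquad\mathsf d\,\mathcal I(\Xi\mu)=\mu\qquad(\mu\in\mathcal Q).$$
By (2.2), it commutes with $G$. Given any $q\in\mathcal Q$, put $R\mu=\mu$ and $R(\Xi\mu)=\Xi\mu+q\,\mathsf d\mu$. Then
$$\Gamma_g^{-1}R\Gamma_g(\Xi\mu)=\Xi\mu+(\Gamma_g^{-1}q)\,\mathsf d\mu,$$
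and $\mathsf d\mu$ has degree $|\mu|-2-|\Xi|\ge|\Xi\mu|$. So $R\in\mathfrak A$.

Propositions 3.6 and 5.3 now give a procedure with
$$M\Xi=\Xi,\qquad M\big(\Xi\,\mathcal I(\Xi)\big)=\Xi\,\mathcal I(\Xi)+q.$$
Constant $q$ gives the usual counterterm, and a polynomial in $X$ gives a space-time dependent one as in [BB26]. For general $q$ the counterterm depends on the model itself. For instance, $q=\mathcal I(\Xi)$ gives $\mathcal K\xi$.

**Example 5.8 (A procedure that is not triangular).** Work in one space dimension. Write $X$ for the spatial coordinate and $\mathcal I'$ for the spatial derivative of $\mathcal I$. Take two noises with non-integer degrees satisfying $|\Xi_1|+2<|\Xi_2|<0$.

Let $B$ consist of the trees obtained from $\mathbf 1$, $\Xi_1$ and $\Xi_2$ by applying words in the coordinates, $\mathcal I$ and $\mathcal I'$. This is the structure of a linear equation, and its only irreducible trees are $\Xi_1$ and $\Xi_2$. Put
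$$w=\mathcal I'X-X\mathcal I'-\mathcal I-2\,\mathcal I'\mathcal I'.$$
The only non-zero distribution in (4.4) is $L_{w,0}=-xK'-K-2K'*K'$. With $a=(i\omega+p^2)^{-1}$, its Fourier transform agrees at infinity with
$$(a-2p^2a^2)-a+2p^2a^2=0.$$
Thus $w\Xi_1\in\mathcal N$. This element is invariant under $G$, because its planted subtrees have negative degree and $\mathcal I'X-X\mathcal I'$ is unchanged when a constant is added to $X$.

Let $M$ be the compatible map with $M\Xi_1=\Xi_1$ and $M\Xi_2=\Xi_2+w\Xi_1$. Then $D_v\Xi_1=\Xi_1$ and $D_v\Xi_2=\Xi_2+w\Xi_1$ for all $v$. By Theorem 5.4, $M$ is an admissible renormalisation procedure for every $S$, including $S=0$.

It is not triangular, since $|w\Xi_1|<|\Xi_2|$. For generic $S$, distinct linear maps act differently on models, so $M$ does not even act like a triangular map. The hypothesis $\mathcal N=0$ in Theorem 5.5 therefore cannot be dropped.
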